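\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Accessibility and growth of unstable arcs]
{Accessibility on Seifert manifolds and growth of unstable arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hammerlindl, Rodriguez Hertz and Ures
that, on a Seifert 3-manifold, every conservative partially hyperbolic
diffeomorphism in the isotopy class of the identity is accessible and ergodic.
The proof rests on one estimate for the lengths of unstable arcs.
\end{abstract}

\maketitle

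\section{Introduction}

For a $C^2$ conservative partially hyperbolic diffeomorphism of a 3-manifold,
accessibility implies ergodicity \cite{bw,hhu1}. If accessibility fails, there
is an invariant lamination tangent to $E^s\oplus E^u$. Rodriguez Hertz,
Rodriguez Hertz and Ures \cite{hhu2} began the program of proving ergodicity by
showing that the topology of the manifold leaves no room for this lamination.
For Seifert manifolds, Hammerlindl, Rodriguez Hertz and Ures obtained the
following result, of which we give a new proof.

\begin{theorem}[{\cite[Theorem 1.1]{hru}}]\label{main}
Let $M$ be a closed Seifert 3-manifold. Every $C^2$ conservative partially
hyperbolic diffeomorphism of $M$ that is isotopic to the identity is
accessible, and therefore ergodic.
\end{theorem}

The proof in \cite{hru} makes the lamination transverse to the fibers, and uses
the Euler number to show that an iterate fixes the leaves of a minimal set. If
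there are periodic points, it concludes with a theorem of Mendes on Anosov maps
of the plane. If there are none, it builds a topological Anosov flow along the
center direction, using a theorem of Bonatti and Wilkinson, and concludes with
Fenley's work on regulating flows.

Fenley and Potrie \cite{fp1} gave a second proof, based on the classification
in \cite{bffp}. More general theorems are now known. They cover diffeomorphisms
homotopic to the identity on manifolds whose fundamental group is not virtually
solvable \cite{fu1}, and collapsed Anosov flows \cite{fp2,fu2}. The preprint
\cite{fp3} obtains the full ergodicity conjecture in dimension three from a
classification of the chain transitive systems.

We keep the first step of \cite{hru}, the reduction to a horizontal lamination,
and the standard results on which it depends. Everything after that step is
replaced by the following theorem.

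\begin{theorem}\label{obstruction}
Let $p:M\to\Sigma$ be a circle bundle over a closed surface, and let
$f:M\to M$ be a $C^1$ partially hyperbolic diffeomorphism with $E^u$
orientable. If $p\circ f$ is homotopic to $p$, then no $f$-invariant
$us$-lamination is horizontal.
\end{theorem}

Its proof uses only local product structure and the lifting of homotopies to
covering spaces. Periodic points, center foliations, Anosov flows and the Euler
number play no role, and we never need to know how $f$ permutes the leaves.

The idea is as follows. Let $Z_n$ be the largest length of the $n$th image of a
unit unstable arc in the lamination. Give each unstable arc the signed length
of its $n$th image as a weight, and give stable arcs weight zero. Up to an
error $o(Z_n)$, the weight of a path in a leaf is unchanged by a homotopy of
bounded size that fixes its endpoints. Lifting the homotopy between $p$ and
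$p\circ f^k$ to a leaf deforms the $k$th image of a unit unstable arc into a
path of size $O(k)$. Hence $Z_{n+k}\le CkZ_n$ for large $n$, and this is
incompatible with the exponential expansion of $E^u$.

Both halves of this idea have classical sources. Normalized lengths of iterates
underlie Margulis's holonomy invariant measures \cite{mar}; see \cite{bsyy} for
a recent construction. Ruelle and Sullivan \cite{rs} used such measures to
detect expansion in homology, and our argument is a version of theirs at a
finite scale. Margulis measures were used to classify Anosov maps by Hiraide
\cite{hir} and, on open surfaces with a view to $us$-laminations, by Ben Ovadia
and DeWitt \cite{bd}. The comparison of exponential length with linear
displacement comes from Brin, Burago and Ivanov \cite{bbi}. What we add is that
normalizing by a supremum over the whole lamination makes it unnecessary to
construct any measure.

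\section{Preliminaries}

\subsection{Partial hyperbolicity}

Throughout, $M$ is a closed connected 3-manifold. A diffeomorphism $f$ of $M$
is \emph{partially hyperbolic} if there are a continuous invariant splitting
$TM=E^s\oplus E^c\oplus E^u$ into line bundles, a Riemannian metric and a
constant $\lambda>1$ such that, at every point,
\[
\|Df|_{E^s}\|<\|Df|_{E^c}\|<\|Df|_{E^u}\|,\qquad
\|Df|_{E^s}\|\le\lambda^{-1},\qquad \|Df|_{E^u}\|\ge\lambda .
\]
It is \emph{conservative} if it preserves a smooth volume. The bundles $E^s$
and $E^u$ are uniquely integrable, and the resulting stable and unstable leaves
are lines. The \emph{accessibility class} of $x$ consists of the points joined
to $x$ by a finite chain of stable and unstable arcs, and $f$ is
\emph{accessible} if there is only one class. If an iterate of $f$, or a lift
of $f$ to a finite cover, is accessible, then so is $f$.

A \emph{$us$-lamination} is a nonempty compact set laminated by $C^1$ surfaces
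that are tangent to $E^s\oplus E^u$ and saturated by stable and unstable
leaves. Write $\Gamma(f)$ for the union of the accessibility classes that are
not open. If $f$ is not accessible, then $\Gamma(f)$ is an $f$-invariant
$us$-lamination \cite[Proposition A.3]{hhu1}.

We quote three results. In the first, the absence of compact leaves comes from
\cite[Theorem 1.1]{hhu3} and the rest is \cite[Theorem 4.1]{hhu2}; see
\cite[\S2.3]{fp1} for the form used here.

\begin{theorem}[\cite{hhu2,hhu3}]\label{structure}
Let $f$ be conservative and partially hyperbolic, with $E^s$, $E^c$ and $E^u$
orientable, and assume that $\pi_1(M)$ is not virtually solvable. Let
$\La\subset\Gamma(f)$ be an $f$-invariant $us$-lamination. Then the completion
of each component of $M\setminus\La$ is a product $L\times[0,1]$, with $L$ a
leaf of $\La$, and $\La$ extends to a foliation of $M$ without compact leaves.
\end{theorem}

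\begin{theorem}[{\cite[Theorem V.4.1.3]{hh}}]\label{finite}
A codimension one foliation of a closed manifold without compact leaves has
only finitely many minimal sets.
\end{theorem}

\begin{theorem}[Parwani \cite{par}, extending \cite{bbi,bi}]\label{nilpotent}
If $\pi_1(M)$ is nilpotent and $f$ is partially hyperbolic, then the action of
$f$ on $H_1(M,\RR)$ has an eigenvalue of modulus greater than one.
\end{theorem}

\subsection{Circle bundles}

Let $p:M\to\Sigma$ be a circle bundle over a closed surface; we only ask $p$ to
be continuous. A leaf of a lamination is \emph{vertical} if it is a union of
fibers, and \emph{horizontal} if it is everywhere transverse to the fibers. A
lamination is horizontal if all its leaves are.

\begin{theorem}[Brittenham--Thurston \cite{br}; see \cite{cal,hps}]\label{brit}
Let $\mathcal F$ be a foliation without compact leaves of an orientable circle
bundle over a closed orientable surface of genus at least two. After composing
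the bundle projection with a homeomorphism isotopic to the identity, each leaf
of $\mathcal F$ is vertical or horizontal.
\end{theorem}

A compact horizontal lamination is covered by finitely many charts $D\times T$,
where $D\subset\Sigma$ is a disk, the plaques are the sets $D\times\{t\}$, and
$p$ is the projection to $D$. So all balls of a fixed small radius in $\Sigma$
lift to small disks in the leaves. This has two consequences.
\begin{itemize}
\item[(H1)] The restriction of $p$ to each leaf is a covering map onto $\Sigma$.
\item[(H2)] For every $\delta>0$ there is $r>0$ such that a connected subset of
a leaf has intrinsic diameter less than $\delta$ whenever its projection has
diameter less than $r$.
\end{itemize}

\section{Minimal sets are horizontal}

This section is the reduction taken from \cite{hru}. The only change is that we
exclude vertical leaves with the Euler characteristic rather than with periodic
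points.

\begin{proposition}\label{horizontal}
Let $M$ be a circle bundle over a closed orientable surface $\Sigma$ of genus
at least two. Let $f$ be conservative and partially hyperbolic, with $E^s$,
$E^c$ and $E^u$ orientable. If $f$ is not accessible, then an iterate of $f$
preserves a $us$-lamination that is horizontal for some circle bundle
projection $p:M\to\Sigma$.
\end{proposition}

\begin{proof}
The group $\pi_1(M)$ surjects onto $\pi_1(\Sigma)$, so it is not virtually
solvable. By Theorem \ref{structure}, $\Gamma(f)$ extends to a foliation
$\mathcal F$ without compact leaves. By Theorem \ref{finite}, $\Gamma(f)$
contains only finitely many minimal sets. They are permuted by $f$, so an
iterate of $f$ preserves one of them, $\La$. Choose $p$ by applying Theorem
\ref{brit} to $\mathcal F$.

Suppose that $\La$ has a vertical leaf. The union of the vertical leaves is
closed, so by minimality all leaves of $\La$ are vertical. Thus
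$\La=p^{-1}(\ell)$ for a one-dimensional lamination $\ell$ of $\Sigma$. Having
no compact leaves, $\La$ consists of cylinders, each with fundamental group
generated by a fiber.

Let $U$ be the completion of a component of $\Sigma\setminus\ell$. By Theorem
\ref{structure}, applied to $\La$, the circle bundle over $U$ is homeomorphic
to $L\times[0,1]$, where $L$ is one of these cylinders. Hence $U$ is simply
connected and its boundary consists of exactly two lines. That is, $U$ is a
strip $\RR\times[0,1]$. Filling these strips, if there are any, with parallel
lines extends $\ell$ to a foliation of $\Sigma$. This is impossible, since
$\chi(\Sigma)\neq0$. So $\La$ is horizontal.
\end{proof}

\section{Lengths of unstable arcs}\label{lengths}

In this section $f$ is partially hyperbolic and preserves an orientation of
$E^u$, and $\La$ is an $f$-invariant $us$-lamination. Let $\phi^t$ be the flow
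that moves points at unit speed along the oriented unstable leaves. It is a
continuous flow on $M$ with no fixed points or periodic orbits. Write $|J|$ for
the length of an arc $J$, and put
\[
J_x=\{\phi^s(x):0\le s\le1\},\qquad Z_n=\sup_{x\in\La}|f^n(J_x)|.
\]
Then $1\le Z_n<\infty$ for $n\ge0$. Since $f$ expands unstable arcs,
\begin{equation}\label{lower}
Z_{n+k}\ge\lambda^kZ_n\qquad\text{for all }n,k\ge0 .
\end{equation}

Fix $\rho\in(0,1)$ so small that a stable arc and an unstable arc of length at
most $2\rho$ meet at most once. A \emph{box} is an embedded copy of $[0,1]^2$
in a leaf of $\La$ whose rows are unstable arcs and whose columns are stable
arcs, all shorter than $\rho$. By local product structure and compactness,
there is $\delta>0$ such that every subset of a leaf of intrinsic diameter less
than $\delta$ lies in a box.

For $x$ and $y$ in a box, let $[x,y]$ be the point in the row of $x$ and the
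column of $y$. By the choice of $\rho$, it does not depend on the box. Define
$c_n(x,y)\in\RR$ by
\[
f^n([x,y])=\phi^{c_n(x,y)}(f^n(x)).
\]
This is the signed length of the $n$th image of the unstable arc from $x$ to
$[x,y]$. That arc lies in $\La$ and is shorter than $1$, so
\begin{equation}\label{upper}
|c_n(x,y)|\le Z_n .
\end{equation}
We will show that $c_n$ is additive up to an error that is small compared with
$Z_n$. The reason is that two unstable arcs which stay close to each other have
almost the same length.

\begin{lemma}\label{close}
For every $\eps>0$ there is $\eta>0$ with the following property. Let
$x,x'\in M$ and $T\in\RR$, and let $h$ be a continuous real function with
$h(0)=0$ such that $d(\phi^t(x),\phi^{h(t)}(x'))<\eta$ for all $t$ between $0$
and $T$. Then $|h(T)-T|\le\eps(|T|+1)$.
\end{lemma}

\begin{proof}
The interval between $0$ and $T$ can be cut into at most $|T|+1$ pieces of
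length at most $1$. So it is enough to prove that $|h(T)-T|\le\eps$ when
$|T|\le1$.

The number $a=\min_{w\in M}d(w,\phi^{\eps}(w))$ is positive. Choose $\eta<a/2$
such that $d(x,x')<\eta$ implies $d(\phi^t(x),\phi^t(x'))<a/2$ for $|t|\le1$.
Then $d(\phi^t(x'),\phi^{h(t)}(x'))<a$ for all $t$ between $0$ and $T$. So the
continuous function $h(t)-t$, which vanishes at $0$, never takes the values
$\pm\eps$.
\end{proof}

\begin{lemma}\label{additive}
For every $\eps>0$ there is $n$ such that any three points $x,y,z$ in a common
box satisfy
\[
|c_n(x,y)+c_n(y,z)-c_n(x,z)|\le\eps Z_n .
\]
\end{lemma}

\begin{proof}
Take $\eta$ from Lemma \ref{close} for $\eps/2$, and $n$ with
$\lambda^{-n}<\eta$. As $w$ runs along the row of $y$ from $y$ to $[y,z]$, the
point $[x,w]$ runs along the row of $x$ from $[x,y]$ to $[x,z]$. The points $w$
and $[x,w]$ lie on a stable arc shorter than $1$, so their images under $f^n$
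are less than $\eta$ apart. Write these images as
\[
f^n(w)=\phi^t(f^n(y)),\qquad f^n([x,w])=\phi^{h(t)}(f^n([x,y])).
\]
Here $t$ runs from $0$ to $T=c_n(y,z)$, and $h$ is continuous with $h(0)=0$ and
$h(T)=c_n(x,z)-c_n(x,y)$. By Lemma \ref{close} and \eqref{upper},
\[
|h(T)-T|\le\tfrac{\eps}{2}(Z_n+1)\le\eps Z_n .\qedhere
\]
\end{proof}

\section{No horizontal laminations}

\begin{proof}[Proof of Theorem \ref{obstruction}]
Suppose that $\La$ is an invariant horizontal $us$-lamination. Replacing $f$ by
$f^2$, we may assume that $f$ preserves an orientation of $E^u$, and we use the
notation of Section \ref{lengths}. By (H2), there is $r>0$ such that a
connected subset of a leaf lies in a box whenever its projection has diameter
less than $r$.

Let $g_t:M\to\Sigma$, $0\le t\le1$, be a homotopy from $g_0=p$ to
$g_1=p\circ f$. Extend it continuously to all $t\ge0$ by setting
$g_{j+t}=g_t\circ f^j$ for integers $j\ge1$ and $0\le t\le1$. Then
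$g_k=p\circ f^k$. By compactness there is an integer $N$ such that, for every
$w\in M$, the two paths
\[
s\mapsto p(\phi^s(w))\qquad\text{and}\qquad t\mapsto g_t(w),
\]
defined on $[0,1]$, send each interval of length $1/N$ to a set of diameter
less than $r$. We will prove that
\begin{equation}\label{goal}
\lambda^k\le(2k+1)N+1\qquad\text{for every }k\ge1 ,
\end{equation}
which is absurd.

\smallskip
\emph{Choice of constants.} Fix $k$, and let $Q=[0,1]\times[0,k]$. For
$x\in\La$ define
\[
H_x:Q\to\Sigma,\qquad H_x(s,t)=g_t(\phi^s(x)).
\]
By uniform continuity there is a multiple $m$ of $N$, depending on $k$ but not
on $x$, such that $H_x$ sends each square of side $1/m$ to a set of diameter
less than $r$. Divide $Q$ into a grid of $km^2$ such squares. Put
\[
\eps=\big(2km^2+(2k+1)m\big)^{-1},
\]
and fix $n$ as in Lemma \ref{additive}. This $n$ does not depend on $x$ either.

\smallskip
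\emph{Lifting to a leaf.} Fix $x\in\La$, and let $L$ be the leaf through
$f^k(x)$. On the top side of $Q$ we have $H_x(s,k)=p(f^k(\phi^s(x)))$. Since
$Q$ is simply connected, (H1) gives a lift $H:Q\to L$ of $H_x$ with
\[
H(s,k)=f^k(\phi^s(x))\qquad\text{for }0\le s\le1 .
\]
This lift sends each square of the grid into a box. For a path $\gamma$ along
edges of the grid, with successive vertices $q_0,\dots,q_j$, set
\[
S(\gamma)=\sum_{i=1}^{j}c_n\big(H(q_{i-1}),H(q_i)\big).
\]
Orient the top and bottom sides of $Q$ to the right, and the left and right
sides downward. Each edge of the top side is mapped to a positively oriented
unstable arc inside a box, hence inside a single row. Therefore
\begin{equation}\label{top}
S(\mathrm{top})=|f^{n+k}(J_x)| .
\end{equation}

\smallskip
\emph{Crossing the rectangle.} Consider the two ways around a square of the
grid from its upper left corner to its lower right corner. By Lemma
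\ref{additive}, both sums are within $\eps Z_n$ of the value of $c_n$ on the
diagonal, so they differ by at most $2\eps Z_n$. One passes from the path
``top, then right'' to the path ``left, then bottom'' by pushing it across each
square once. Hence
\begin{equation}\label{stokes}
\big|S(\mathrm{top})+S(\mathrm{right})-S(\mathrm{left})-S(\mathrm{bottom})\big|
\le 2km^2\eps Z_n .
\end{equation}

\smallskip
\emph{The other three sides.} The left, right and bottom sides together consist
of $(2k+1)N$ segments of length $1/N$. On each of these, $H_x$ follows one of
the paths used to define $N$, so $H$ sends the whole segment into one box.
Using Lemma \ref{additive} to delete its interior vertices one at a time, and
then \eqref{upper}, we see that the sum over the segment has absolute value at
most $Z_n+(m/N)\eps Z_n$. Thus
\begin{equation}\label{sides}
|S(\mathrm{left})|+|S(\mathrm{right})|+|S(\mathrm{bottom})|
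\le(2k+1)NZ_n+(2k+1)m\,\eps Z_n .
\end{equation}

By \eqref{top}, \eqref{stokes}, \eqref{sides} and the choice of $\eps$,
\[
|f^{n+k}(J_x)|\le\big((2k+1)N+1\big)Z_n\qquad\text{for every }x\in\La .
\]
Taking the supremum over $x$ and using \eqref{lower}, we get
\[
\lambda^kZ_n\le Z_{n+k}\le\big((2k+1)N+1\big)Z_n .
\]
This proves \eqref{goal}.
\end{proof}

\begin{remark}
Contraction along the columns of a box is used only in Lemma \ref{additive},
and it cannot be dispensed with. The time-one map of the geodesic flow of a
hyperbolic surface is isotopic to the identity and preserves a horizontal
foliation tangent to $E^c\oplus E^u$.
\end{remark}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Lifting the isotopy shows that $f$ lifts to every finite cover of $M$ as a
conservative partially hyperbolic diffeomorphism isotopic to the identity.

If the base orbifold of $M$ is not hyperbolic, then $\pi_1(M)$ is virtually
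nilpotent \cite[Theorem 5.3]{sco}. On a finite cover with nilpotent fundamental
group, the lift of $f$ acts trivially on homology, contrary to Theorem
\ref{nilpotent}. So the base orbifold is hyperbolic. Passing to a finite cover,
we may assume that $M$ is a circle bundle over a closed orientable surface
$\Sigma$ of genus at least two, and that $E^s$, $E^c$ and $E^u$ are orientable.

Suppose that $f$ is not accessible. By Proposition \ref{horizontal}, an iterate
$f^q$ preserves a $us$-lamination that is horizontal for some bundle projection
$p:M\to\Sigma$. Since $f^q$ is isotopic to the identity, $p\circ f^q$ is
homotopic to $p$. This contradicts Theorem \ref{obstruction}.

Hence $f$ is accessible. Being $C^2$ and conservative with one-dimensional
center, it is ergodic \cite{bw,hhu1}.
\end{proof}

\end{document}
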